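\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{St}[Th]{Statement}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\setZ}{{\mathbb Z}}
\newcommand{\setF}{{\mathbb F}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\II}{{\mathbf I}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Induced tripling beyond quasicubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite set $V\subset\setZ^d$ put
$$\beta(V)=\inf_{A,B}\frac{|A+B+V|}{|A|^{1/2}|B|^{1/2}}.$$
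Matolcsi, Ruzsa, Shakan and Zhelezov proved that $\beta(V)=|V|$ for subsets of quasicubes. They conjectured the same whenever each $k$-dimensional subset of $V$ has at most $2^k$ elements. We prove this with $k+b^k$ in place of $2^k$, where $b>1$ is an absolute constant. In particular $\beta(V)=|V|$ for exponentially large sets in general position. We also prove it under the original hypothesis, with a bounded number of summands in place of $A$ and $B$. The method is to study the entropy of a random walk at all dyadic times.
\end{abstract}

\maketitle

\section{Introduction}

We ask how much growth a set forces on a sumset when we only know that few of its points lie in any subspace of low dimension. The oldest result of this kind is Freiman's lemma: a $d$-dimensional set $S$ satisfies
\begin{equation}\label{Freiman}
|S+S|\geq (d+1)|S|-\binom{d+1}{2}.
\end{equation}
Green and Tao \cite{GT} showed that adding a cube produces growth exponential in $d$. Matolcsi, Ruzsa, Shakan and Zhelezov \cite{MRSZ} proved the sharp inequality
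\begin{equation}\label{goal}
|A+B+V|\geq |V|\,|A|^{1/2}|B|^{1/2}
\end{equation}
for every subset $V$ of a quasicube; see \cite{GMRSZ} for a short proof and \cite{PZ} for an application to sums and products. They conjectured that a simple count of points in subspaces is enough for \eqref{goal}.

Later sharp inequalities concern subsets of cubes and boxes \cite{BIKM,GR}. For sets without such structure there is the approximate Brunn--Minkowski inequality of van Hintum, Keevash and Tiba \cite{HKT}, which assumes that a summand is not covered by a large number of parallel hyperplanes. There is also the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GMT,GGMT}. Under the conjectured hypothesis it gives \eqref{goal} with a small power $|V|^c$ in place of $|V|$. Our purpose is to obtain $|V|$ itself.

In Part I we state the results and reduce them to two estimates for $|V+S|$. In Part II we prove these estimates with entropy. The main outside inputs are the theorem of \cite{GGMT} and its extension to moderate doubling by Cohen and Zakharov \cite{CZ}. The errors in the latter are proportional to the entropies of both summands. Our main task is to remove the error that depends on the size of $V$.

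\vskip 1cm
\centerline{\large\bf Part I: sets}

\section{Main results}

Sets are finite and nonempty and lie in $\setZ^d$, with $d$ arbitrary. No constant depends on $d$. The dimension of a set is that of its affine span, and logarithms are natural.

\begin{Def}[Induced tripling and doubling \cite{MRSZ}]
We put
$$\beta(V)=\inf_{A,B}\frac{|A+B+V|}{\sqrt{|A||B|}},\qquad
\alpha(V)=\inf_{A,B\supset V}\frac{|A+B|}{\sqrt{|A||B|}}.$$
\end{Def}

Singletons show that $\beta(V)\leq|V|$, and $\beta(V)\leq\alpha(V)^2$ by \cite[Statement 3.3]{MRSZ}.

Quasicubes are built recursively. A point is a quasicube of dimension $0$. A quasicube of dimension $k$ is a union of two quasicubes of dimension $k-1$ which lie in distinct parallel affine subspaces.

\begin{Th}[{\cite[Theorem 2.7]{MRSZ}}]\label{quasi}
If $V$ is contained in a quasicube, then $\beta(V)=|V|$.
\end{Th}

\begin{Def}[Thin sets]
Let $M\geq1$ and $b>1$. A set $V$ is \emph{$(M,b)$-thin} if $|V'|\leq Mb^{\dim V'}$ for every $V'\subset V$.
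\end{Def}

\begin{Conj}[Log-span conjecture {\cite[Conjecture 2.9]{MRSZ}}]\label{span}
Every $(1,2)$-thin set satisfies $\beta(V)=|V|$.
\end{Conj}

Our first result gives the conclusion of this conjecture under a hypothesis of the same form with a smaller base.

\begin{Th}[Log-span with a smaller base]\label{two}
There is an absolute constant $b_1>1$ with the following property. If for every $k$ each $k$-dimensional subset of $V$ has at most $k+b_1^k$ elements, then
$$\beta(V)=|V|,\qquad \alpha(V)\geq|V|^{1/2}.$$
\end{Th}

\begin{Ex}[General position]
Suppose that no $d+1$ points of $V\subset\setZ^d$ lie on a hyperplane, as happens on the moment curve. Theorem~\ref{quasi} can apply only if $|V|\leq2d$, since it requires $V$ to lie on two parallel hyperplanes. Theorem~\ref{two} applies whenever $|V|\leq b_1^d$.
\end{Ex}

Our second result keeps the hypothesis of the conjecture and changes the number of summands.

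\begin{Th}[Log-span with more summands]\label{many}
For every $b>1$ there is an $m_0$ such that, for all $m\geq m_0$, all $(1,b)$-thin sets $V$ and all sets $A_1,\dots,A_m$,
$$|A_1+\dots+A_m+V|\geq|V|\,|A_1|^{1/m}\cdots|A_m|^{1/m}.$$
In particular this holds with an absolute $m$ for every set in Conjecture~\ref{span}.
\end{Th}

Both theorems are equalities when the summands are singletons. Conjecture~\ref{span} is the case $b=m=2$ of the last inequality, and we neither prove nor disprove it. Our $b_1$ is very close to $1$, and our $m_0$ is very large.

Theorem~\ref{two} comes from the following principle, which reduces the equality $\beta(V)=|V|$ to subsets of bounded dimension.

\begin{Th}[Local to global]\label{local}
There is an absolute constant $b_0>1$ such that every $(M,b_0)$-thin set $V$ satisfies $\beta(V)\geq|V|/M$. If moreover $\beta(V')=|V'|$ for all $V'\subset V$ with $\dim V'\leq2M^{16}$, then $\beta(V)=|V|$.
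\end{Th}

Thus for such sets it is enough to verify the hypothesis of Theorem~\ref{quasi} in dimensions up to $2M^{16}$. The first assertion also gives information about arbitrary sets.

\begin{Cor}[Sets of small tripling]
Every set $V$ has a subset $V'$ with
$$|V'|\geq b_0^{\dim V'}\,|V|/\beta(V).$$
In particular $|V'|\geq|V|/\beta(V)$ and $\dim V'\leq\log\beta(V)/\log b_0$.
\end{Cor}

\begin{proof}
Choose $V'$ to maximize $|V'|b_0^{-\dim V'}$, and apply Theorem~\ref{local} with $M$ equal to this maximum.
\end{proof}

\begin{Rem}[Torsion]
Theorem~\ref{two} holds in every commutative group, with dimension defined as in \cite{MRSZ}. We may assume that the group is finitely generated. Factoring out the torsion is injective on $V$ and preserves dimensions, and it does not increase $\beta$ by \cite[Theorem 7.5]{MRSZ}.
\end{Rem}

Everything rests on two estimates, whose proofs occupy Part II. Write $K(S)=|S+S|/|S|$.

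\begin{Th}[Expansion of thin sets]\label{expand}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\theta>0$ there is a $b>1$ such that, for all $(M,b)$-thin $V$ and all $S$,
$$|V+S|\geq M^{-1}|V|\,|S|\,K(S)^{-\theta}.$$
\item[(ii)] For every $b>1$ there is a $c\in(0,1]$ such that, for all $(M,b)$-thin $V$ and all $S$,
$$|V+S|\geq M^{-1}|V|\,|S|^{c}.$$
\end{enumerate}
\end{Th}

\section{Doubling and projections}

We use three standard inequalities, found in \cite{TV}.

\begin{Lemma}[Pl\"unnecke, Ruzsa]\label{Plu}
If $|X+Y|\leq K|X|$, then $|kY-lY|\leq K^{k+l}|X|$, and for each $k$ some $X'\subset X$ satisfies $|X'+kY|\leq K^k|X'|$. For any three sets, $|X||Y+Z|\leq|Y-X||X+Z|$.
\end{Lemma}

\begin{St}[Doubling of a sumset]\label{sigma}
If $|A+B|=\sigma\sqrt{|A||B|}$, then $K(A+B)\leq\sigma^8$.
\end{St}

\begin{proof}
Assume $|A|\geq|B|$, so that $|A+B|\leq\sigma|A|$. From $|A|\leq|A+B|$ we get $|A|\leq\sigma^2|B|$, and hence $|A+B|\leq\sigma^2|B|$. By Lemma~\ref{Plu}, $|2A-A|\leq\sigma^6|B|$, and $|A'+2B|\leq\sigma^2|A'|$ for some $A'\subset A$. Therefore
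$$|2A+2B|\leq\frac{|2A-A'|\,|A'+2B|}{|A'|}\leq\sigma^8|B|\leq\sigma^8|A+B|.\qedhere$$
\end{proof}

\begin{Th}[Weak polynomial Freiman--Ruzsa {\cite[Theorem 1.3]{GGMT}}]
There is an absolute constant $C_0$ such that every $S$ has a subset $S'$ with $|S'|\geq K(S)^{-C_0}|S|$ and $\dim S'\leq C_0\log K(S)$.
\end{Th}

By a \emph{projection of corank $k$} we mean a surjective homomorphism $\setZ^d\to\setZ^{d-k}$.

\begin{Cor}\label{proj}
For every $S$ there is a projection $\pi$ of corank at most $C_0\log K(S)$ with $|\pi S|\leq K(S)^{C_0+1}$.
\end{Cor}

\begin{proof}
Take $\pi$ of corank $\dim S'$ and constant on $S'$. Then $|\pi S||S'|\leq|S+S'|\leq K(S)|S|$.
\end{proof}

\section{Two summands}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $b_0$ be given by Theorem~\ref{expand}(i) with $\theta=1/16$. Take any $A,B$, put $S=A+B$, and write $|S|=\sigma\sqrt{|A||B|}$, so that $\sigma\geq1$. By Statement~\ref{sigma},
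$$|A+B+V|\geq\frac{\sigma^{1/2}}{M}\,|V|\sqrt{|A||B|}.$$
This proves the first assertion. It also proves \eqref{goal} if $\sigma\geq M^2$.

If $\sigma<M^2$, then $K(S)<M^{16}$. As $|S|\geq\dim S+1$, inequality \eqref{Freiman} gives $\dim S\leq2K(S)<2M^{16}$. Split $V$ into its intersections $V_j$ with the translates of the affine span of $S$. The sets $S+V_j$ are disjoint, and $\beta(V_j)=|V_j|$ by assumption. Hence
$$|A+B+V|=\sum_j|A+B+V_j|\geq\sum_j|V_j|\sqrt{|A||B|}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Fix $M$ such that $k+b_0^k\leq Mb_0^k$ for all $k\geq0$. Then fix $b_1\in(1,b_0]$ with $b_1^{2M^{16}}<2$. A set $V$ as in the theorem is $(M,b_0)$-thin. A subset $V'$ of dimension $k\leq2M^{16}$ has at most $k+1$ elements, so it is affinely independent. It therefore lies in the vertex set of a parallelepiped, and $\beta(V')=|V'|$ by Theorem~\ref{quasi}. Theorem~\ref{local} gives $\beta(V)=|V|$, and the bound for $\alpha$ follows.
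\end{proof}

\section{Many summands}

\begin{proof}[Proof of Theorem~\ref{many}]
It is enough to treat a single value of $m$, since from a longer list we may keep the $m$ largest sets. Take $m=2^{s^2}$, where the integer $s$ is large in terms of $b$. Put
$$S=A_1+\dots+A_m,\qquad \rho=\prod_i|A_i|^{1/m},\qquad \lambda=\log(|S|/\rho)\geq0.$$

We first find a large partial sum of small doubling. For a dyadic subinterval $J$ of $\{1,\dots,m\}$ let $A_J=\sum_{i\in J}A_i$. If $J$ has halves $J',J''$, let
$$\delta_J=\log|A_J|-\tfrac12\log|A_{J'}|-\tfrac12\log|A_{J''}|\geq0.$$
The averages of $\delta_J$ over the $s^2$ levels add up to $\lambda$, so on some level the average is at most $\lambda/s^2$. On every level the average of $\log|A_J|$ is at least $\log\rho$. Hence for some $J$,
$$\log|A_J|-s\delta_J\geq\log\rho-\lambda/s.$$
Thus $|A_J|\geq\rho e^{-\lambda/s}$. Since $|A_J|\leq|S|$, we also have $\delta_J\leq2\lambda/s$, and so $K(A_J)\leq e^{16\lambda/s}$ by Statement~\ref{sigma}.

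Apply Corollary~\ref{proj} to $A_J$. Let $k$ be the corank of the resulting projection $\pi$, and let $A'$ be the largest fiber of $\pi$ in $A_J$. For a suitable $C_1=C_1(b)$, the number $M=e^{C_1\lambda/s}$ satisfies
$$b^k\leq M,\qquad |\pi A_J|\leq M,\qquad |A'|\geq\rho/M.$$
Consequently $\pi V$ is $(M,b)$-thin and $|\pi V|\geq|V|/M$.

Let $S'$ be the sum of the $A_i$ with $i\notin J$, or $\{0\}$ if there are none. Then $|\pi S'|\geq|\pi S|/M$, and Theorem~\ref{expand}(ii) yields
$$|V+S|\geq|A'|\,|\pi V+\pi S'|\geq\rho|V|\cdot\frac{|\pi S|^c}{M^4}.$$
Using instead the largest fiber of $S$, we get
$$|V+S|\geq|\pi V|\,\frac{|S|}{|\pi S|}\geq\rho|V|\cdot\frac{e^\lambda}{M|\pi S|}.$$
Take $s\geq8C_1/c$. If $|\pi S|\geq e^{\lambda/2}$, the first bound is at least $\rho|V|$. Otherwise the second one is.
\end{proof}

\vskip 1cm
\centerline{\large\bf Part II: random variables}

\section{Excess}

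All random variables take finitely many values. We write $\HH$ for Shannon entropy and $\II$ for mutual information. The Ruzsa distance is
$$\dd(X,Y)=\HH(X'-Y')-\tfrac12\HH(X)-\tfrac12\HH(Y)\geq0,$$
where $X',Y'$ are independent copies of $X,Y$. We use submodularity in the following form: if each of $Y_1,Y_2$ determines $Y_0$, then $\HH(Y_0)+\HH(Y_1,Y_2)\leq\HH(Y_1)+\HH(Y_2)$. To apply a statement \emph{conditionally} on $W$ is to apply it for each value of $W$ and take the average.

Let $\dim X$ denote the dimension of the support of $X$. The next quantity measures the failure of thinness.

\begin{Def}[Excess]
For $b>1$ and a $\setZ^d$-valued $X$ let
$$\ex_b(X)=\sup_W\bigl(\HH(X\mid W)-\log b\cdot\EE\dim(X\mid W)\bigr),$$
the supremum being over all random variables $W$ coupled with $X$. We write $\ex_b(X\mid Y)$ for the average of $\ex_b(X\mid Y=y)$.
\end{Def}

The excess depends only on the distribution and is invariant under translation. It lies between $0$ and $\HH(X)$, and it can only grow when $b$ decreases. We omit $b$ when it is fixed.

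\begin{St}[Basic properties]\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] If $X$ takes values in an $(M,b)$-thin set, then $\ex(X)\leq\log M$.
\item[(b)] $\ex(X\mid Y,R)\leq\ex(X\mid Y)\leq\ex(X\mid Y,R)+\II(X;R\mid Y)$.
\item[(c)] If $\pi$ has corank $k$, then $\HH(X\mid\pi X)+\ex(\pi X)\leq\ex(X)+k\log b$.
\end{enumerate}
\end{St}

\begin{proof}
Part (a) holds because entropy is at most the logarithm of the size of the support.

In (b) we may assume that $Y$ is constant. The first inequality follows by including $R$ in $W$. For the second, realize a given $W$ so that it is conditionally independent of $R$ given $X$. Then
$$\HH(X\mid W)-\HH(X\mid W,R)=\HH(R\mid W)-\HH(R\mid X)\leq\II(X;R),$$
and conditioning on $R$ does not increase the dimension.

For (c), take $W$ coupled with $\pi X$ and make it conditionally independent of $X$ given $\pi X$. Then $\HH(X\mid W)=\HH(\pi X\mid W)+\HH(X\mid\pi X)$, while $\dim(X\mid W)\leq\dim(\pi X\mid W)+k$.
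\end{proof}

\section{Reduction modulo 2}

We quote two results. For a quantitative form of the first, see \cite{Park}.

\begin{Th}[Cohen, Zakharov \cite{CZ}]\label{CZ}
For every $\eps>0$ there is an $L_0$ with the following property. For independent $X,Y$ in $\setF_2^n$ there is a subspace of dimension at most $L_0(\HH(X)+\HH(Y))$ whose quotient map $\pi$ satisfies
$$\HH(\pi X+\pi Y)\geq\HH(\pi X)+\HH(\pi Y)-\eps(\HH(X)+\HH(Y)).$$
\end{Th}

\begin{Lemma}[Green, Manners, Tao \cite{GMT}]\label{mod2}
If $X,Y$ take values in a torsion-free commutative group and $\pi$ is a homomorphism from this group to $\setF_2^n$, then $\HH(\pi X)\leq10\,\dd(X,Y)$.
\end{Lemma}

We pass to the integers by descending through sublattices. This is the device by which the weak polynomial Freiman--Ruzsa theorem is deduced in \cite{GMT}.

\begin{Lemma}[Splitting into pieces of low dimension]\label{split}
For every $\eps>0$ there is an $L$ with the following property. For independent $X,Y$ in $\setZ^d$ there is a function $W$ of $(X,Y)$, whose level sets are Cartesian products, such that
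\begin{equation}\label{split1}
\HH(X\mid X+Y)\leq\HH(X\mid X+Y,W)+\eps\HH(W),
\end{equation}
and such that, on each event $W=w$, the conditioned variables $X_w,Y_w$ satisfy
\begin{equation}\label{split2}
\dim X_w\leq L\min\bigl(\HH(X_w)+\HH(Y_w),\ \dd(X_w,-Y_w)\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
Take $L_0$ from Theorem~\ref{CZ} for $\eps/2$, and put $\delta=\eps/(2L_0)$ and $L=20/\delta$. We use induction on the sum of the sizes of the two supports.

Translate so that both supports contain $0$, and let $\Lambda$ be the group they generate. For a subspace $N$ of $\Lambda/2\Lambda$ let $\pi_N$ be the map from $\Lambda$ to the quotient by $N$, and put $h(N)=\HH(\pi_NX)+\HH(\pi_NY)$. Choose $N$ to minimize $h(N)+\delta\dim N$.

Suppose that $N=\Lambda/2\Lambda$, as is the case when $X$ and $Y$ are constant. Then $\delta\dim X\leq\delta\dim N\leq h(\{0\})$. The right side is at most $\HH(X)+\HH(Y)$, and by Lemma~\ref{mod2} it is at most $20\,\dd(X,-Y)$. So a constant $W$ will do.

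Otherwise $W_0=(\pi_NX,\pi_NY)$ is not constant, and $\HH(W_0)=h(N)$. Theorem~\ref{CZ}, applied in the quotient, gives $N'\supset N$ with $\dim N'-\dim N\leq L_0h(N)$ and
$$\HH(\pi_NX+\pi_NY)\geq\HH(\pi_{N'}X+\pi_{N'}Y)\geq h(N')-\tfrac\eps2h(N).$$
By minimality $h(N')\geq(1-\eps/2)h(N)$. It follows that $\HH(W_0\mid X+Y)\leq\eps\HH(W_0)$, and so
$$\HH(X\mid X+Y)\leq\HH(X\mid X+Y,W_0)+\eps\HH(W_0).$$
On each level set of $W_0$ the two variables are independent and have smaller total support. Refine $W_0$ by the induction hypothesis and use $\HH(W)=\HH(W_0)+\HH(W\mid W_0)$.
\end{proof}

\begin{Cor}\label{indep}
The following hold for all independent $X,Y$ in $\setZ^d$.
\begin{enumerate}
\item[(i)] For every $\eps>0$ there is a $b=b(\eps)>1$ such that
$$\HH(X\mid X+Y)\leq\ex_b(X)+\eps(\HH(X)+\HH(Y)).$$
\item[(ii)] For every $b>1$ there is a $C=C(b)$ such that
$$\HH(X)\leq\ex_b(X)+C\,\dd(X,Y).$$
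\end{enumerate}
\end{Cor}

\begin{proof}
Take $W$ from Lemma~\ref{split}. Since its level sets are products,
\begin{equation}\label{chain}
\HH(W)+\HH(X\mid W)+\HH(Y\mid W)=\HH(X)+\HH(Y).
\end{equation}
For (i) choose $b$ with $L\log b\leq\eps$. By \eqref{split2},
$$\HH(X\mid X+Y,W)\leq\HH(X\mid W)\leq\ex(X)+\eps\bigl(\HH(X\mid W)+\HH(Y\mid W)\bigr).$$
Now use \eqref{split1} and \eqref{chain}.

In (ii) we may replace $Y$ by $-Y$. Take $\eps=1/4$. We have
$$\dd(X,-Y)=\tfrac12(\HH(X)+\HH(Y))-\HH(X\mid X+Y),$$
and the same identity holds on each level set of $W$. Hence \eqref{split1} and \eqref{chain} give
$$\dd(X,-Y)\geq\tfrac14\HH(W)+\EE\,\dd(X_w,-Y_w).$$
On the other hand, by \eqref{split2},
$$\HH(X)\leq\HH(W)+\HH(X\mid W)\leq\HH(W)+\ex(X)+L\log b\cdot\EE\,\dd(X_w,-Y_w).$$
So we may take $C=\max(4,L\log b)$.
\end{proof}

\section{Dependent summands}

We shall need both parts of Corollary~\ref{indep} for variables that are only nearly independent. For the first part we adapt the Kaimanovich--Vershik argument \cite{KV}.

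\begin{Lemma}\label{dep1}
For every positive integer $r$ there is a $b>1$ such that any jointly distributed $X,Y$ satisfy
$$\HH(X\mid X+Y)\leq\ex_b(X)+\frac{\HH(X)+\HH(Y)}{r}+r\,\II(X;Y).$$
\end{Lemma}

\begin{proof}
Take $b$ from Corollary~\ref{indep}(i) with $\eps=r^{-2}$. Let $X_1,\dots,X_r$ be conditionally independent given $Y$, with each $(X_i,Y)$ distributed as $(X,Y)$. Put $\Sigma_i=X_1+\dots+X_i$ and $\Sigma_0=0$. The corollary, applied to $X_i$ and $\Sigma_{i-1}$ conditionally on $Y$, gives
$$\HH(\Sigma_i\mid Y)-\HH(\Sigma_{i-1}\mid Y)=\HH(X\mid Y)-\HH(X_i\mid\Sigma_i,Y)\geq\HH(X\mid Y)-\ex(X)-\frac{\HH(X)}r.$$
Summing over $i$,
\begin{equation}\label{lower}
\HH(\Sigma_r\mid Y)\geq r\HH(X\mid Y)-r\ex(X)-\HH(X).
\end{equation}

Each of the pairs $(Y+\Sigma_{i-1},X_i)$ and $(Y+X_i,\Sigma_{i-1})$ determines $Y+\Sigma_i$. By submodularity,
$$\HH(Y+\Sigma_i)+\HH(Y,\Sigma_{i-1},X_i)\leq\HH(Y+\Sigma_{i-1})+\HH(X)+\HH(X+Y)+\HH(\Sigma_{i-1}).$$
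Conditional independence gives $\II(\Sigma_{i-1};Y)\leq(i-1)\II(X;Y)$, and therefore
$$\HH(Y,\Sigma_{i-1},X_i)\geq\HH(Y)+\HH(\Sigma_{i-1})+\HH(X)-r\,\II(X;Y).$$
We substitute this and sum over $i$ to obtain
$$\HH(\Sigma_r\mid Y)\leq\HH(Y+\Sigma_r)\leq\HH(Y)+r\bigl(\HH(X+Y)-\HH(Y)\bigr)+r^2\,\II(X;Y).$$
Compare with \eqref{lower}, noting that $\HH(X\mid X+Y)=\HH(X\mid Y)+\HH(Y)-\HH(X+Y)$.
\end{proof}

For the second part we use Tao's entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao}, in the form given in \cite[Appendix A]{GGMT}. It says that if $X_z,Y_z$ denote $X,Y$ conditioned on $X+Y=z$, then
\begin{equation}\label{BSG}
\EE\,\dd(X_z,Y_z)\leq3\,\II(X;Y)+2\HH(X+Y)-\HH(X)-\HH(Y).
\end{equation}

\begin{Lemma}\label{dep2}
For every $b>1$ there is a $\kappa\in(0,1]$ such that any jointly distributed $X,Y$ satisfy
$$\HH(X+Y)\geq\frac{1+\kappa}2\bigl(\HH(X)+\HH(Y)\bigr)-2\,\II(X;Y)-\ex_b(X).$$
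\end{Lemma}

\begin{proof}
Put $h=\HH(X)+\HH(Y)$ and $\iota=\II(X;Y)$. Apply Corollary~\ref{indep}(ii) to independent copies of $X_z$ and $Y_z$, average over $z$, and use \eqref{BSG}. This gives
$$h-\iota-\HH(X+Y)=\HH(X\mid X+Y)\leq\ex(X)+C\bigl(3\iota+2\HH(X+Y)-h\bigr).$$
The lemma follows with $\kappa=1/(1+2C)$.
\end{proof}

\section{Resampling}

Fix a variable $Z$, which will later be uniform on a thin set. For $Q$ and $Y$ such that $Z,Q,Y$ are independent, put
$$\phi(Q)=\HH(Z+Q)-\HH(Z),\qquad\Delta(Q,Y)=\phi(Q)+\phi(Y)-\phi(Q+Y).$$
Expanding the entropies, we find
\begin{equation}\label{Delta}
\Delta(Q,Y)=\HH(Q\mid Z+Q+Y)-\HH(Q\mid Z+Q).
\end{equation}
So $\Delta\geq0$, and $\Delta$ does not decrease when an independent summand is added to $Y$. By symmetry the same is true for $Q$.

\begin{Def}[Resampling]
A \emph{resampling} of $Q$ is a variable $R$ which, given $Z+Q$, has the conditional distribution of $Q$ and is independent of all the other variables under consideration.
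\end{Def}

The next lemma places $Q$ inside a translate of the support of $Z$ and bounds the cost of doing so.

\begin{Lemma}[Transfer]\label{transfer}
Let $Z,Q,Y$ be independent and let $R$ be a resampling of $Q$. Then
\begin{equation}\label{T1}
\ex(Q\mid Z,R)\leq\ex(Z).
\end{equation}
If $\Gamma$ is a further variable which determines $Q+Y$, then
\begin{equation}\label{T2}
\II(Q;R\mid Z,\Gamma)\leq\Delta(Q,Y).
\end{equation}
\end{Lemma}

\begin{proof}
Put $Z'=Z+Q-R$. Then $(Z',R,Y)$ is distributed as $(Z,Q,Y)$. Given $Z$ and $R$, the variable $Q$ is a translate of $Z'$, so \eqref{T1} follows from Statement~\ref{basic}(b).

The pair $(Z,\Gamma)$ determines $Z+Q+Y=Z'+R+Y$. Hence
\begin{align*}
\II(Q;R\mid Z,\Gamma)&=\HH(R\mid Z,\Gamma)-\HH(R\mid Z+Q)\\
&\leq\HH(R\mid Z'+R+Y)-\HH(R\mid Z'+R),
\end{align*}
and this equals $\Delta(Q,Y)$ by \eqref{Delta}.
\end{proof}

We shall take $Q$ from a random walk. From now on $X_1,X_2,\dots$ are copies of a variable $T$, independent of each other and of $Z$, and
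$$S_n=X_1+\dots+X_n,\qquad e(n)=\HH(S_n).$$
The increments $e'(n)=e(n)-e(n-1)=\HH(T)-\HH(X_1\mid S_n)$ are non-increasing, so $e$ is concave. Also $e(0)=0$, and $e(n)=O_T(\log 2n)$ because the support of $S_n$ grows polynomially.

We average over dyadic times, writing
$$\av{f}=\sum_{n\in\{1,2,4,\dots\}}\frac{f(n)}{2n}.$$
Thus $\av1=1$. For a function of logarithmic growth the following series telescopes:
\begin{equation}\label{tele}
\av{2f(n)-f(2n)}=f(1).
\end{equation}

It helps to keep in mind the case where $T$ is a random basis vector of $\setZ^d$, with $d$ large. Then $S_n$ is essentially a random $n$-element set of coordinates. Given $S_{2n}$, it is a random half of a known set, and its entropy is comparable to its dimension. So low-dimensional structure appears once we condition on a later position of the walk.

\section{Expansion for a small base}

\begin{Th}[Entropy lost in a sum]\label{key1}
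For every $\eta>0$ there is a $b>1$ such that all independent $Z,T$ in $\setZ^d$ satisfy
$$\HH(Z\mid Z+T)\leq\ex_b(Z)+\eta\HH(T).$$
\end{Th}

Unlike Corollary~\ref{indep}(i), this has no error term involving $\HH(Z)$.

\begin{proof}
Choose an integer $t\geq1$ with $4(t+1)2^{-t}\leq\eta$. Put $r=2^t$ and $N=r^2$, and take $b$ from Lemma~\ref{dep1}. Define
\begin{align*}
\psi(n)&=\HH(Z\mid Z+S_n)=e(n)-\phi(S_n),\\
g_l(n)&=\HH(S_n\mid S_{ln})=e(n)+e((l-1)n)-e(ln).
\end{align*}
Then $g_1=0$, and $g_l$ is non-decreasing in $l$. We have to bound $\psi(1)$.

Let $l\geq2$. Let $P_1,\dots,P_l$ be copies of $S_n$, independent of each other and of $Z$. Let $U$ be their sum and $R$ a resampling of $P_1$. By \eqref{T2} with $\Gamma=P_1+P_2$,
$$\HH(P_1\mid P_1+P_2,Z,R)\geq g_2(n)-\Delta(P_1,P_2)=2\psi(n)-\psi(2n).$$
The left side does not change if we also condition on $U$, because $P_3,\dots,P_l$ are independent of $(P_1,P_2,Z,R)$.

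We bound it by applying Lemma~\ref{dep1} to $P_1,P_2$ conditionally on $(Z,R,U)$. The conditional excess of $P_1$ is at most $\ex(Z)$ by \eqref{T1}. Both conditional entropies are at most $g_l(n)$. Given $P_1$, the pair $(Z,R)$ is independent of $(P_2,U)$, so
$$\II(P_1;P_2\mid Z,R,U)\leq\HH(P_2\mid U)-\HH(P_2\mid P_1,U)=g_l(n)-g_{l-1}(n).$$
We conclude that
$$2\psi(n)-\psi(2n)\leq\ex(Z)+\frac2r\,g_l(n)+r\bigl(g_l(n)-g_{l-1}(n)\bigr).$$
With $G_l=\av{g_l}$, averaging and \eqref{tele} give
\begin{equation}\label{psi}
\psi(1)\leq\ex(Z)+\frac2r\,G_l+r(G_l-G_{l-1}).
\end{equation}

By concavity, $e(Nn)-e((N-1)n)\geq(e(2Nn)-e(Nn))/N$. Hence
$$g_N(n)\leq\Bigl(e(n)-\frac{e(Nn)}N\Bigr)+\frac{2e(Nn)-e(2Nn)}N.$$
Both terms telescope on averaging, and we get
$$G_N\leq\frac12\sum_{j<2t}\frac{e(2^j)}{2^j}+\frac{e(N)}N\leq(t+1)\HH(T).$$
Finally, some $l$ with $2\leq l\leq N$ has $G_l-G_{l-1}\leq G_N/(N-1)\leq2G_N/r^2$. For this $l$, inequality \eqref{psi} gives $\psi(1)\leq\ex(Z)+4G_N/r$, as required.
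\end{proof}

\begin{proof}[Proof of Theorem~\ref{expand}(i)]
Put $\eta=\theta/(2C_0+2)$, and take $b$ from Theorem~\ref{key1}, decreased if necessary so that $C_0\log b\leq\theta/2$. Let $Z,T$ be independent and uniform on $V,S$, and let $\pi$ be the projection that Corollary~\ref{proj} gives for $S$. By Theorem~\ref{key1} and Statement~\ref{basic},
\begin{align*}
\HH(Z\mid Z+T)&\leq\HH(Z\mid\pi Z)+\HH(\pi Z\mid\pi Z+\pi T)\\
&\leq\HH(Z\mid\pi Z)+\ex(\pi Z)+\eta\log|\pi S|\\
&\leq\log M+\theta\log K(S).
\end{align*}
It remains to note that $\log|V+S|\geq\HH(Z+T)=\log(|V||S|)-\HH(Z\mid Z+T)$.
\end{proof}

\section{Expansion for an arbitrary base}

Fix any $b>1$. Sums of subsets of the steps may now have no excess, so we allow larger coefficients. Put
$$E_q(n)=\max_{\xi\in\{0,\dots,q\}^n}\ex\bigl(\xi_1X_1+\dots+\xi_nX_n\bigm| S_n\bigr).$$
We bound $\av{E_q}$ from below in terms of $T$ alone, and from above in terms of $Z$.

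\begin{Lemma}[A walk has excess]\label{below}
There are a positive integer $q$ and a constant $c_1>0$, depending only on $b$, such that $\av{E_q}\geq c_1\HH(T)$.
\end{Lemma}

\begin{proof}
Take $\kappa$ from Lemma~\ref{dep2}. Choose an integer $\ell\geq1$ with $(1+\kappa)^\ell\geq\ell+2$, and put $q=2^\ell$.

Fix a power of two $n$, and write $X_I=\sum_{a\in I}X_a$ for $I\subset\{1,\dots,n\}$. We choose $U_1,U_2,\dots$ greedily among the $X_I$: with $F_i=(S_n,U_1,\dots,U_{i-1})$, the variable $U_i$ maximizes
$$\gamma_i=\HH(U_i\mid F_i).$$
The $\gamma_i$ are non-increasing, and $\HH(X_I\mid F_i)\leq\gamma_i$ for every $I$.

Fix $i$, and for $J\subset\{i,\dots,i+q-1\}$ put $Y_J=\sum_{l\in J}U_l$. This is a combination of $X_1,\dots,X_n$ with coefficients in $\{0,\dots,q\}$, so $\ex(Y_J\mid F_i)\leq E_q(n)$. For disjoint $J,J'$,
$$\II(Y_J;Y_{J'}\mid F_i)\leq\sum_{l=i}^{i+q-1}\HH(U_l\mid F_i)-\HH(U_i,\dots,U_{i+q-1}\mid F_i)\leq q(\gamma_i-\gamma_{i+q}).$$
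Split $\{i,\dots,i+q-1\}$ into consecutive intervals $J$ of length $2^t$, and let $y_t$ be the average of $\HH(Y_J\mid F_i)$ over them. Then $y_0\geq\gamma_{i+q}$. Lemma~\ref{dep2}, applied conditionally on $F_i$, gives
$$y_{t+1}\geq(1+\kappa)y_t-\delta,\qquad\text{where }\delta=2q(\gamma_i-\gamma_{i+q})+E_q(n).$$
Hence $y_\ell\geq(\ell+2)\gamma_{i+q}-q\delta$.

On the other hand, writing the coefficients in binary shows that each $Y_J$ is a function of $\ell+1$ of the variables $X_I$. So $y_\ell\leq(\ell+1)\gamma_i$. As $\ell+2\leq q^2$, the two bounds give
$$\gamma_i\leq3q^2(\gamma_i-\gamma_{i+q})+qE_q(n).$$
Summing over $i\leq j$,
\begin{equation}\label{gup}
\gamma_1+\dots+\gamma_j\leq3q^3\gamma_1+jqE_q(n).
\end{equation}

We bound the left side from below by the usual argument for greedy maximization of a submodular function \cite{NWF}. Let $j=2^\mu$ and $j'=\min(j,n)$. Split $\{1,\dots,n\}$ into $j'$ equal blocks, and let $B$ be the tuple of block sums. Then
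\begin{equation}\label{glow}
\begin{split}
j'e(n/j')-e(n)=\HH(B\mid S_n)&\leq\HH(F_j\mid S_n)+\HH(B\mid F_j)\\
&\leq\gamma_1+\dots+\gamma_{j-1}+j\gamma_j\\
&\leq2(\gamma_1+\dots+\gamma_j).
\end{split}
\end{equation}

Now average over $n$. For $n=2^t$, the left side of \eqref{glow} divided by $n$ is $\bar e(2^{\max(t-\mu,0)})-\bar e(2^t)$, where $\bar e(k)=e(k)/k$ tends to $0$. So its average is $\mu\HH(T)/2$. By concavity $\gamma_1=2e(n/2)-e(n)$ for $n\geq2$, and $\gamma_1=0$ for $n=1$; hence $\av{\gamma_1}=\HH(T)/2$. From \eqref{gup} and \eqref{glow} we obtain
$$\tfrac12\mu\HH(T)\leq3q^3\HH(T)+2jq\av{E_q}.$$
Take $\mu=6q^3+2$ and $c_1=1/(2jq)$.
\end{proof}

\begin{Lemma}[Transfer of the excess]\label{above}
Let $T^*=X_1+2X_2+\dots+qX_q$. For every positive integer $N$,
$$\av{E_q}\leq\ex(Z)+\frac{\HH(T)}N+2qN\phi(T^*).$$
\end{Lemma}

\begin{proof}
Fix $n$, a coefficient vector $\xi$, and an integer $l$ with $N\leq l<2N$. For $1\leq i\leq q$ let $P_i$ be the sum of those $X_a$, $a\leq n$, with $\xi_a=i$, and let $n_i$ be their number. Put
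$$U=S_{(l+1)n},\qquad P_0=U-P_1-\dots-P_q,\qquad Q=\sum_{i=1}^qiP_i.$$
The variables $P_0,\dots,P_q$ are independent, and $P_0$ is a sum of at least $ln$ steps. Let $R$ be a resampling of $Q$. Since $Z$ and $U-S_n$ are independent of $(X_1,\dots,X_n)$, Statement~\ref{basic}(b) and \eqref{T1} give
$$\ex(Q\mid S_n)=\ex(Q\mid S_n,Z,U)\leq\ex(Q\mid Z,U)\leq\ex(Z)+\II(Q;R\mid Z,U).$$
Write $P_{<i}$, $P_{>i}$ and $P_{\neq i}$ for the corresponding subtuples of $(P_1,\dots,P_q)$. By the chain rule,
\begin{equation}\label{twoterms}
\begin{split}
\II(Q;R\mid Z,U)&\leq\sum_{i=1}^q\II(P_i;P_{>i},R\mid Z,U,P_{<i})\\
&=\sum_{i=1}^q\II(P_i;P_{>i}\mid U,P_{<i})+\sum_{i=1}^q\II(P_i;R\mid Z,U,P_{\neq i}).
\end{split}
\end{equation}

The $i$th term of the first sum is
$$\HH(P_i\mid P_0+P_i+P_{i+1}+\dots+P_q)-\HH(P_i\mid P_0+P_i).$$
As $e'$ is non-increasing, the first entropy is at most $e(n_i)-n_ie'((l+1)n)$, and the second is at least $e(n_i)-n_ie'(ln)$. So the first sum in \eqref{twoterms} is at most $n\bigl(e'(ln)-e'((l+1)n)\bigr)$.

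For the second sum put $\Gamma=(U,P_{\neq i})$. It determines $P_0+P_i$, and hence $Q+iP_0$. Given $\Gamma$, the variables $P_i$ and $Q$ determine each other. By \eqref{T2}, the $i$th term is therefore at most $\Delta(Q,iP_0)$.

Let $f(k)$ be the value of $\phi$ at a sum of $k$ independent copies of $T^*$. Each of $Q$ and $iP_0$ can be completed by independent summands to a sum of $2Nn$ such copies. By the monotonicity of $\Delta$,
$$\Delta(Q,iP_0)\leq2f(2Nn)-f(4Nn).$$

We now take the maximum over $\xi$ and the mean over the $N$ values of $l$:
$$E_q(n)\leq\ex(Z)+\frac nN\bigl(e'(Nn)-e'(2Nn)\bigr)+q\bigl(2f(2Nn)-f(4Nn)\bigr).$$
Averaging over $n$, the second term telescopes to $e'(N)/(2N)\leq\HH(T)/N$. By \eqref{tele} the third gives $qf(2N)$. This is at most $2qNf(1)$, since $\Delta\geq0$ makes $f$ subadditive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expand}(ii)]
Take $q$ and $c_1$ from Lemma~\ref{below}, and apply Lemma~\ref{above} with $N=\lceil2/c_1\rceil$. We find a constant $C=C(b)\geq1$ such that all independent $Z,T$ satisfy
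\begin{equation}\label{key2}
\HH(T)\leq C\bigl(\ex(Z)+\HH(Z+T^*)-\HH(Z)\bigr).
\end{equation}
Put $k=q(q+1)/2$ and $K=|V+S|/|V|$. By Lemma~\ref{Plu} there is a $V'\subset V$ with $|V'+kS|\leq K^k|V'|$. Let $Z$ be uniform on $V'$ and $T$ uniform on $S$. Then $\ex(Z)\leq\log M$, and $Z+T^*$ takes values in $V'+kS$. So \eqref{key2} gives
$$\log|S|\leq C(\log M+k\log K).$$
Hence $K\geq|S|^c/M$ with $c=1/(Ck)$.
\end{proof}

\end{document}
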